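# A short proof of the Duarte–Guedes de Oliveira formula for legs, centers and runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Guedes de Oliveira counted labeled trees by the number of vertices that depth-first search visits before it first backtracks. They showed that the same numbers count parking functions by center size, parking functions by run, and rook words by run. We give a short proof. Forests with $k+1$ roots and statistic exactly $r$ correspond to forests with $k$ roots and statistic at least $r$. Cayley's formula and binomial inversion then give the count. The same argument applies to centers and runs, and also yields the known refinement by type.

## 1. Introduction

Fix $n\ge 1$, write $[m]=\{1,\dots,m\}$, and let $0^0=1$.

Consider a tree on $\{0,1,\dots,n\}$ rooted at $0$. Start at the root and repeatedly step to the largest child, until a childless vertex is reached. The number of steps is the **leg** of the tree. It equals the number of non-root vertices that depth-first search, taking the largest label first, visits before backtracking.

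A **word** is a sequence $a=(a_1,\dots,a_n)$ of positive integers. Let $c_i(a)$ be the number of its entries that are at most $i$.

- The word is a **parking function** if $c_i(a)\ge i$ for all $i\in[n]$.
- Its **run** is the largest $r\ge0$ such that $1,\dots,r$ all occur in it.
- It is a **rook word** if $a\in[n]^n$ and $a_1\le\operatorname{run}(a)$. These words were introduced in [LRW].
- For $X\subseteq[n]$, put $X(j)=|X\cap[j]|$. Call $X$ **admissible** for $a$ if $a_j\le X(j)$ for all $j\in X$. A union of admissible sets is admissible, so there is a largest one, the **center** $Z(a)$.

**Theorem 1** (Duarte and Guedes de Oliveira [DGO, Theorems 2.1, 3.5, 4.11 and 5.1]). *For $1\le r\le n$, consider*

- *(a) the trees on $\{0,\dots,n\}$ with leg $r$;*
- *(b) the parking functions with center of size $r$;*
- *(c) the parking functions with run $r$;*
- *(d) the rook words with run $r$.*

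*Each of these sets has cardinality*

$$
r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(n-1-j)^{n-1}
\;=\;
r!\sum_{\substack{e_1,\dots,e_r\ge 0\\ e_1+\dots+e_r=n-r}}(n-1)^{e_1}\cdots(n-r)^{e_r}.
\tag{1}
$$

### Known proofs

The proof in [DGO] is a chain. It passes from (a) to (b) by analyzing the depth-first burning bijection of Perkinson, Yang and Yu [PYY]. It passes from (b) to (c) by a bijection built from a permutation code. The longest step, from (c) to (d), uses recurrences for lattice paths under a boundary and an invariance theorem for sums over cyclic shifts of that boundary. Only (d) is counted directly.

Later work gives a second route to (c). Du proved that the run of a parking function is equidistributed with its number of prime components (see [FLL, §1]). Li and Lin [LL] proved joint symmetry of these statistics by an involution on Dyck paths. Fang, Li and Lin [FLL] extended this symmetry to vector parking functions and computed a joint generating function. With Gessel's prime decomposition [S, Exercise 5.49], the equidistribution shows that (c) has exponential generating function $G(x)^r$, where
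$$G(x)=\sum_{m\ge1}(m-1)^{m-1}\frac{x^m}{m!}.$$
To prove Theorem 1 this way, one must still extract the coefficients and transfer the result to trees and centers.

These are the simplest earlier routes that I know.

### What is new

The contribution is the proof. For each of (a), (b) and (c), we place the objects in a classical family $S_1,S_2,\dots$ with $|S_k|=k(n+k)^{n-1}$. A single operation then turns "statistic exactly $r$ in $S_{k+1}$" into "statistic at least $r$ in $S_k$":

| Statistic | Operation |
|---|---|
| leg | Glue the last root to the end of the leg. |
| run | Subtract $1$ from every entry above the first missing letter. |
| center | Subtract $1$ from every entry outside the center. |

This property alone determines the distribution. Each count is therefore proved without the others, and no burning algorithm, lattice paths, prime decomposition or generating functions are needed. The tree formula is complete at the end of Section 3.

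The only inputs are binomial inversion, inclusion–exclusion, and the two textbook formulas for $|S_k|$, whose proofs are recalled in the appendix.

## 2. An inversion lemma

**Lemma 2.** *Let $S_1,S_2,\dots$ be finite sets, each with a statistic $s$ taking nonnegative integer values, and let $Q$ be a polynomial. Suppose that for all $k\ge1$ and $r\ge0$:*

- *(A) $|S_k|=k\,Q(k)$;*
- *(B) $\#\{x\in S_{k+1}:s(x)=r\}=\#\{x\in S_k:s(x)\ge r\}$.*

*Then, for $r\ge1$,*
$$
\#\{x\in S_1:s(x)=r\}=r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}\,Q(-1-j).
$$

*Proof.* Let $N_m=\#\{x\in S_1:s(x)=m\}$. Split $S_k$ according to the value $r_k$ of the statistic, and apply (B) $k-1$ times. This gives
$$
kQ(k)=\sum_{r_1\ge r_2\ge\dots\ge r_k\ge0}N_{r_1}=\sum_{m\ge0}N_m\binom{k+m-1}{m}.
\tag{2}
$$
The first and last expressions are polynomials in $k$ that agree at all positive integers, so they agree everywhere. Putting $k=-i$, with $i\ge0$, gives
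$$
-i\,Q(-i)=\sum_{m\ge0}(-1)^m\binom im N_m.
$$
By binomial inversion,
$$N_r=\sum_{i=1}^r(-1)^{i-1}\,i\binom ri Q(-i).$$
Now use $i\binom ri=r\binom{r-1}{i-1}$ and set $j=i-1$. ∎

For $Q(k)=(n+k)^{n-1}$, the conclusion is the left side of (1).

## 3. Trees: proof of (a)

Let $F_k$ be the set of forests with $k$ prescribed roots $\rho_1=0,\rho_2,\dots,\rho_k$ and with non-root vertices $1,\dots,n$. Define the leg of a forest to be the leg of its tree rooted at $\rho_1$. Cayley's formula $|F_k|=k(n+k)^{n-1}$ gives (A).

For (B), take a forest in $F_{k+1}$ with leg exactly $r$. Its largest-child path $\rho_1=v_0,v_1,\dots,v_r$ ends at a childless vertex. Give all children of $\rho_{k+1}$ to $v_r$, and delete $\rho_{k+1}$. The children of $v_0,\dots,v_{r-1}$ are unchanged, so the new largest-child path still begins with $v_0,\dots,v_r$. We obtain a forest in $F_k$ with leg at least $r$.

The inverse follows the largest-child path for $r$ steps and gives all children of the vertex reached to a new root $\rho_{k+1}$. Thus (B) holds, and Lemma 2 shows that (a) is counted by the left side of (1). ∎

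## 4. Parking functions: proof of (b) and (c)

Let $P_k$ be the set of words $a$ satisfying
$$
c_i(a)>i-k\qquad(0\le i<n+k).
\tag{3}
$$
Then $P_1$ is the set of parking functions. In general, $P_k$ is the set of parking functions for $n$ cars and $n+k-1$ spaces. The classical count $|P_k|=k(n+k)^{n-1}$ gives (A).

To prove (B), fix $r\ge0$. For each statistic, we give a bijection $a\mapsto b$ from all words with statistic exactly $r$ to all words with statistic at least $r$. We then check that $a\in P_{k+1}$ if and only if $b\in P_k$.

**Run.** A word $a$ with run $r$ contains $1,\dots,r$ and omits $r+1$. Obtain $b$ by subtracting $1$ from every entry greater than $r+1$. The inverse adds $1$ to every entry greater than $r$.

**Center.** Given $a$ with $|Z(a)|=r$, obtain $b$ by subtracting $1$ from $a_j$ for every $j\notin Z(a)$.

An admissible set $X$ equals $Z(a)$ if and only if $a_j\ge X(j)+2$ for all $j\notin X$. Indeed, if some $j\notin X$ violates this inequality, then $X\cup\{j\}$ is admissible. Conversely, if $X\ne Z(a)$, then the least element of $Z(a)\setminus X$ violates it.

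Hence $a\mapsto(b,Z(a))$ is a bijection onto the pairs $(b,X)$ in which $b$ is a word, $|X|=r$, and
$$
j\in X\iff b_j\le X(j)\qquad\text{for all }j\in[n].
\tag{4}
$$
Such an $X$ is admissible for $b$, so $|Z(b)|\ge r$. It remains to show that each word $b$ with $|Z(b)|\ge r$ has exactly one such $X$.

*Uniqueness.* We know that $X(n)=r$, and (4) determines $X(j-1)$ from $X(j)$.

*Existence.* The first $r$ elements of $Z(b)$ form an admissible set for $b$. Among all admissible $r$-sets, choose $X$ with the greatest sum. Suppose that some $j\notin X$ had $b_j\le X(j)$. Then $X\cap[j]$ is nonempty, and replacing its largest element by $j$ gives an admissible $r$-set with a greater sum. This is impossible, so (4) holds.

**The parking condition.** In both bijections, there are $r$ positions where $a$ and $b$ agree and have entries at most $1,2,\dots,r$, respectively. For the run, take one occurrence of each of these letters. For the center, take $Z(a)$. Thus the inequalities (3) with $i\le r$ hold automatically for both words, for every $k\ge1$.

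In both bijections, we also have $a_j=b_j+1$ when $b_j>r$, and $a_j\le r+1$ when $b_j\le r$. Therefore
$$c_{i+1}(a)=c_i(b)\qquad(i\ge r).$$
The remaining inequalities for $a\in P_{k+1}$ are $c_{i+1}(a)>i-k$ for $r\le i<n+k$. They consequently hold exactly when $b\in P_k$.

This proves (B) for both statistics. By Lemma 2, (b) and (c) are counted by the left side of (1). ∎

## 5. Rook words: proof of (d) and of the equality in (1)

This elementary double count is essentially the one in [DGO, §5].

Let $r<n$. A rook word with run $r$ is a word over the $n-1$ letters $[n]\setminus\{r+1\}$ that contains all of $1,\dots,r$ and begins with one of them. Choose the first letter, and use inclusion–exclusion to make the other $r-1$ required letters occur. This gives the left side of (1).

Alternatively, choose the order in which $1,\dots,r$ first appear, in $r!$ ways. Each first appearance is followed by a possibly empty stretch, lasting until the next first appearance or the end of the word. The lengths of these $r$ stretches sum to $n-r$. In the $i$th stretch from the right, $i-1$ required letters have yet to appear, so each entry has $n-i$ choices. This gives the right side of (1).

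For $r=n$, the rook words in question are the $n!$ permutations. The right side of (1) is $n!$. The left side is $n$ times the inclusion–exclusion count of surjections $[n-1]\to[n-1]$, so it is also $n!$.

This completes the proof of Theorem 1. ∎

## 6. The refinement by type

The lattice-path argument in [DGO] gives a finer count, which our proof also recovers. List the sets of positions occupied by the distinct letters of a word, in increasing order of the letters. This ordered partition of $[n]$, taken up to cyclic shift, is the **type** of the word. Below, $\binom xp$ is the usual polynomial in $x$ when $p\ge0$, and is $0$ when $p<0$.

**Corollary 3** ([DGO, Theorem 4.10]). *Fix a type with $m$ blocks, and let $1\le r\le n$. Exactly $r\binom{n-r-1}{m-r}$ parking functions of this type have run $r$. The same holds for rook words.*

*Proof.* There are $m\binom{n+k}{m}$ words of this type in $[n+k]^n$: choose the letters, and then the block that receives the smallest one. Adding a constant modulo $n+k$ preserves the type. By the circle argument in the appendix, the number of these words that lie in $P_k$ is
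$$
\frac{k}{n+k}\,m\binom{n+k}{m}=k\binom{n+k-1}{m-1}.
$$
The run bijection of Section 4 also preserves the type. Lemma 2 therefore gives the count
$$
r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}\binom{n-2-j}{m-1}=r\binom{n-r-1}{m-r},
$$
where the equality follows from $r-1$ applications of $\binom xp-\binom{x-1}p=\binom{x-1}{p-1}$.

A rook word of this type with run $r$ is specified by choosing $a_1\in[r]$ and a set of $m-r$ further letters from $\{r+2,\dots,n\}$. This gives the same number. ∎

**Remark.** Let $H(x)$ be the exponential generating function of parking functions. For the number of prime components, identity (2) is the coefficient form of $H^k=(1-G)^{-k}$, which follows from Gessel's decomposition. Positive and negative powers of such series are studied in [SW]. The point of Sections 3 and 4 is that (2) can be seen directly for the leg, the run and the center.

## Appendix. The two classical counts

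**Forests** (Cayley [C]; the proof uses Prüfer's code [P]). Given a forest in $F_k$, repeatedly delete the smallest childless non-root vertex and record its parent. This produces a sequence $p_1,\dots,p_n$ of vertices in which $p_n$ is a root.

Conversely, given such a sequence, let $u_i$ be the least element of $[n]$ outside $\{u_1,\dots,u_{i-1},p_i,\dots,p_{n-1}\}$, and make $p_i$ the parent of $u_i$. Each $p_i$ is a root or some $u_l$ with $l>i$, so the result is a forest. Its successive deleted vertices are $u_1,\dots,u_n$, and the two constructions are inverse. Hence $|F_k|=k(n+k)^{n-1}$.

**Parking functions** (Konheim and Weiss [KW]; the proof is Pollak's circle argument, see [R]). Arrange spaces $1,\dots,n+k$ on a circle. Given $a\in[n+k]^n$, let cars $1,\dots,n$ arrive in turn. Car $j$ takes the first free space at or after its preferred space $a_j$. Exactly $k$ spaces stay empty.

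Space $n+k$ stays empty if and only if $a\in P_k$. If it stays empty, then for each $0\le i<n+k$ the $n-c_i(a)$ cars preferring spaces above $i$ fit into $i+1,\dots,n+k-1$, which gives (3). Otherwise, at the moment it is filled, let $i$ be the largest free space. The cars in $i+1,\dots,n+k$ all preferred spaces above $i$. Thus $n-c_i(a)\ge n+k-i$, and (3) fails.

Adding a constant to all preferences modulo $n+k$ rotates the empty spaces. So exactly $k$ of the $n+k$ rotations of each word lie in $P_k$. Hence $|P_k|=k(n+k)^{n-1}$.
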